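\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem*{claim*}{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem*{answer}{Answer}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\title{Finite Hat Problems and Large Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seat finitely many logicians on a directed graph which records whose hats they see, and allow each of them fewer than $\gamma$ guesses for the colour of their own hat, where $\gamma$ is infinite. The least number of colours for which they cannot guarantee a correct guess is $\gamma^{+n}$ for some finite $n$. Lietz and Winkel asked how $n$ depends on the graph.

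We give two finite combinatorial conditions for $n\leq 1$, one always sufficient and one always necessary. The first is exact if $\gamma$ is regular or $\square_\gamma$ holds. The second is exact if a strongly compact cardinal lies between $\cf\gamma$ and $\gamma$. They differ already for five logicians: these lose with $\gamma^+$ colours for $\gamma=\aleph_\omega$ under Martin's Maximum, and if they do so for any $\gamma$ at all, then there is an inner model with a Woodin cardinal.

We also show that $\ZFC$ cannot decide for which graphs $n\leq 2$, even with finitely many guesses. Along the way we solve a problem of Avil\'es and Pi\~na on free subsets of $\omega_1$.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

In a hat problem, a team of logicians tries to work out the colours of their own hats from the hats of the others; the book \cite{HT13} collects many such puzzles. Lietz and Winkel \cite{LW24} studied the version in which everybody hands in a list of colours and one correct list is enough. They solved it when everybody may look at everybody, and when vision is given by a partial order. For infinitely many logicians the answer involves large cardinals, at the level of an $\omega$-Erd\H{o}s cardinal. They left open what happens for other directed graphs, and asked in particular how the answer depends on the graph when the team is finite.

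This is the question we take up. All digraphs are finite, non-empty and without loops, and an undirected edge counts as two arcs. We write $N(v)$ for the set of out-neighbours of a vertex $v$.

\begin{definition}
Let $D$ be a digraph, $\kappa$ a non-zero cardinal and $\gamma$ an infinite cardinal. In the \emph{$(D,\kappa,\gamma)$-hat game} there is a logician on each vertex, wearing a hat with a colour in $\kappa$. Logician $v$ sees the hats in $N(v)$ and lists fewer than $\gamma$ colours. So a \emph{strategy} consists of functions $f_v\colon\kappa^{N(v)}\to[\kappa]^{<\gamma}$. The game is \emph{winning} if there is a strategy under which, for every colouring, somebody lists their own colour. Otherwise it is \emph{losing}.

The least $\kappa$ for which the game is losing has the form $\gamma^{+n}$ with $n$ finite (Proposition \ref{prop:easy}). We call $n$ the \emph{level} of $D$ and denote it by $\ell_\gamma(D)$.
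\end{definition}

By Kuratowski's free set theorem \cite{Kur51}, the complete graph on $n+1$ vertices has level $n$, whatever $\gamma$ is. One might expect that the level is always a property of the graph alone. This is false, and the following two notions measure how it fails. The empty set counts as an initial segment.

\begin{definition}\label{def:main}
A family $\mathcal C$ of subsets of a finite linear order is \emph{nested} if every initial segment of a member is a member, and any two members with the same largest element are comparable under inclusion.
\begin{enumerate}
\item A digraph is \emph{nested} if, for some linear order of its vertices, there is a nested family which has for every $v$ a member $C$ with $N(v)\subseteq C$ and $v\notin C$.
\item A digraph is \emph{ranked} if there are a linear order of its vertices, an enumeration $v_1,\dots,v_m$ of them and sets $R_j\supseteq N(v_j)$ with $v_j\notin R_j$, such that $N(v_i)\cap R_j$ is an initial segment of $N(v_i)$ whenever $i\leq j$.
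\end{enumerate}
\end{definition}

The enumeration in (ii) need not have anything to do with the order. Both properties can be checked by a finite search. Here is our first main result.

\begin{theorem}\label{thm:class}
Let $D$ be a digraph and $\gamma$ an infinite cardinal.
\begin{enumerate}
\item $\ell_\gamma(D)=0$ if and only if $D$ has no directed cycle.
\item If $D$ is nested then $\ell_\gamma(D)\leq1$. If $\ell_\gamma(D)\leq 1$ then $D$ is ranked.
\item If $\gamma$ is regular or $\square_\gamma$ holds, then $\ell_\gamma(D)\leq1$ if and only if $D$ is nested.
\item If there is a strongly compact $\theta$ with $\cf\gamma<\theta<\gamma$, then $\ell_\gamma(D)\leq 1$ if and only if $D$ is ranked.
\end{enumerate}
\end{theorem}

For finite lists of guesses, (iii) is a complete description in $\ZFC$ of the digraphs which lose with $\aleph_1$ colours. For singular $\gamma$, the theorem identifies both the best and the worst that can happen to the logicians in any universe.

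The two extremes are different. Let $D_5$ be the digraph on five logicians $a,s,t,b_1,b_2$ with the following views:
\[
\begin{array}{c|ccccc}
v & a & s & t & b_1 & b_2\\ \hline
N(v) & s,b_1,b_2 & a,b_1,b_2 & a,s,b_1,b_2 & a,t & s,t
\end{array}
\]

\begin{theorem}\label{thm:five}
The $(D_5,\gamma^+,\gamma)$-hat game behaves as follows.
\begin{enumerate}
\item It is winning if $\gamma$ is regular or $\square_\gamma$ holds. If it is losing for some $\gamma$, then there is an inner model with a Woodin cardinal.
\item It is losing if there is a strongly compact $\theta$ with $\cf\gamma<\theta<\gamma$.
\item Under Martin's Maximum it is losing for $\gamma=\aleph_\omega$.
\end{enumerate}
\end{theorem}

Thus five logicians lead to much stronger large cardinals than the infinite teams of \cite{LW24}. Our last theorem concerns the higher levels. It shows that $\ZFC$ has no analogue of Theorem \ref{thm:class}(iii) for level $2$, and that the influence of the universe on the level is unbounded.

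\begin{theorem}\label{thm:higher}
Let $n\geq 2$.
\begin{enumerate}
\item There is a digraph $D$ such that $\mathrm{CH}$ implies $\ell_\omega(D)=2$, while $\ell_\omega(D)>n$ is consistent relative to $\ZFC$.
\item There is a digraph $D$ with $\ell_\gamma(D)>n$ whenever $\gamma$ is regular or $V=L$, but with $\ell_\gamma(D)=1$ whenever there is a strongly compact $\theta$ with $\cf\gamma<\theta<\gamma$.
\item There is a triangle-free graph with $\ell_\omega>n$, and a graph of chromatic number greater than $n$ with $\ell_\omega=1$.
\end{enumerate}
\end{theorem}

We do not obtain a description of the higher levels under an additional hypothesis such as $\mathrm{GCH}$. That part of the problem remains open.
\medskip

Hat games on digraphs turn out to be the same thing as finite free set problems (Lemma \ref{lem:translate}), and the closest earlier work is in that language. Avil\'es and Pi\~na \cite{AP16} asked for the least $\aleph_n$ on which a given finite configuration is unavoidably free. They found a combinatorial lower bound and asked whether it is exact. This was open even for $\aleph_1$, and even for one explicit configuration on six points. Their bound essentially gives the necessity in Theorem \ref{thm:class}(iii) for $\gamma=\omega$. We prove its sufficiency, which also settles which finite posets have Kuratowski index at most $2$ in the sense of Gillibert and Wehrung \cite{GW11}.

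There is a parallel theory for colourings in place of set mappings, Shelah's theory of \emph{identities}. Shelah described the identities of $(\aleph_1,\aleph_0)$, and discovered that $(\gamma^+,\gamma)$ has additional ones for suitable singular $\gamma$ above a strongly compact cardinal \cite{She04}; see also \cite{GS06}. So the idea that compactness can change a finite pattern is his. He also proposed singular limits of supercompact cardinals as candidates for maximal behaviour \cite[Question 1.16]{She99}. Theorem \ref{thm:class}(iv) determines the maximal behaviour exactly in the case of free sets. The consistency half of Theorem \ref{thm:higher}(i) is an application of a theorem of Komj\'ath and Shelah \cite{KS00}.
\medskip

Section \ref{sec:patterns} translates hat games into free set problems. Sections \ref{sec:nested} and \ref{sec:ranked} treat the two conditions of Definition \ref{def:main}, and Section \ref{sec:proof} deduces Theorem \ref{thm:class}. We prove Theorem \ref{thm:higher} in Section \ref{sec:higher} and return to the five logicians in Section \ref{sec:five}.

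\section{Hat Games as Free Set Problems}\label{sec:patterns}

From now on $\gamma$ is infinite. We first check that the level is well defined, by the usual argument behind Kuratowski's theorem.

\begin{proposition}\label{prop:easy}
If the vertices of $D$ can be split into $n+1$ sets none of which contains a directed cycle, then the $(D,\gamma^{+n},\gamma)$-hat game is losing. If $D$ has a directed cycle, then the $(D,\gamma,\gamma)$-hat game is winning.
\end{proposition}

\begin{proof}
Call the sets $V_0,\dots,V_n$. Hats in $V_i$ will get colours in $\gamma^{+i}$. We colour $V_n$ first, then $V_{n-1}$, and so on. Inside $V_i$, each logician is treated after those members of $V_i$ whom they see. When $v\in V_i$ is treated, all visible hats which are still uncoloured lie in sets of smaller index. Over all ways of colouring these, $v$ makes fewer than $\gamma^{+i}$ guesses in total, and we give $v$ some other colour.

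On a directed cycle, let everybody list all colours up to and including that of the next logician. Whoever has the least colour on the cycle is right.
\end{proof}

The game is trivially winning for $\kappa<\gamma$, and more colours only make it harder. So the level is defined and smaller than the number of vertices.

It is convenient to let one hat be guessed from several different views.

\begin{definition}
A \emph{pattern} on a finite set $X$ is a non-empty set $P$ of pairs $(v,A)$ with $A\subseteq X$ and $v\in X\setminus A$. A map $x\colon X\to\kappa$ \emph{realises} $P$ against a function $F\colon[\kappa]^{<\omega}\to[\kappa]^{<\gamma}$ if
\[x(v)\notin F(x[A])\qquad\text{for all }(v,A)\in P.\]
We write $(\kappa,\gamma)\to P$ if $P$ can be realised against every such $F$.

The pattern is \emph{nested} if, for some linear order on $X$, there is a nested family which has for every $(v,A)\in P$ a member $C\supseteq A$ with $v\notin C$. It is \emph{ranked} if there are a linear order on $X$, an enumeration $(v_1,A_1),\dots,(v_m,A_m)$ of $P$ and sets $R_j\subseteq X$ with $A_j\subseteq R_j$ and $v_j\notin R_j$, such that $A_i\cap R_j$ is an initial segment of $A_i$ whenever $i\leq j$.
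\end{definition}

Replacing $F(S)$ by the finite union $\bigcup_{S'\subseteq S}F(S')$, we may always assume that $F$ is monotone.

A digraph $D$ gives the pattern $P_D$ of all pairs $(v,N(v))$, and $D$ is nested or ranked exactly if $P_D$ is. Conversely, a pattern $P$ gives a digraph $D_P$: its vertices are the elements of $P$, and $(v,A)$ sees $(u,B)$ if $u\in A$.

\begin{lemma}\label{lem:translate}
Let $\kappa$ be infinite.
\begin{enumerate}
\item The $(D,\kappa,\gamma)$-hat game is losing if and only if $(\kappa,\gamma)\to P_D$.
\item The $(D_P,\kappa,\gamma)$-hat game is losing if and only if $(\kappa,\gamma)\to P$. In this case $P$ has an injective realisation against every $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a strategy, let $F(S)$ be the set of all guesses which any logician makes when the hats they see have colours in $S$. This is a finite union of lists. In (i), a realisation of $P_D$ against $F$ defeats the strategy. In (ii), if $x$ realises $P$ against $F$, the strategy is defeated by giving logician $(v,A)$ the colour $x(v)$.

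For the converse in (i), let every logician apply the given function $F$ to the set of colours they see. A colouring which defeats this strategy realises $P_D$.

For the converse in (ii), let $P_u$ be the set of logicians of the form $(u,B)$, and fix injections $\iota_u\colon\kappa^{P_u}\to\kappa$ with pairwise disjoint ranges. A colouring $h$ determines an injective map $x(u)=\iota_u(h\res P_u)$. Given $F$, logician $(v,A)$ can compute $F(x[A])$, and lists their own coordinate of each tuple in $\iota_v^{-1}[F(x[A])]$. If this logician is wrong then $x(v)\notin F(x[A])$. So a colouring which defeats this strategy yields an injective realisation.
\end{proof}

\section{Hat Games on Nested Digraphs}\label{sec:nested}

\subsection{Defeating the logicians}

Let $\mathcal C$ be a family of subsets of a linear order $X$. We call $x\colon X\to\gamma^+$ \emph{$F$-free for $\mathcal C$} if it is strictly increasing and $x(v)\notin F(x[C])$ for all $C\in\mathcal C$ and $v\in X\setminus C$.

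We construct such maps one point at a time. The obstacle is that a new top point provides new views, from which the old points could be guessed. We therefore prepare a whole tree of versions of the old points. The tree comes from the induction hypothesis, applied to a stronger function which guesses every configuration that has too few versions.

\begin{proposition}\label{prop:nested}
Let $\mathcal C$ be a nested family on $X$ and $F\colon[\gamma^+]^{<\omega}\to[\gamma^+]^{<\gamma}$. Then there is a map which is $F$-free for $\mathcal C$. In particular, $(\gamma^+,\gamma)\to P$ for every nested pattern $P$.
\end{proposition}

\begin{proof}
We use induction on $|X|$, for all $F$ at once. The case $X=\emptyset$ is trivial. Let $t=\max X$ and $X'=X\setminus\{t\}$, and let $\mathcal C'$ be the nested family of those members of $\mathcal C$ which omit $t$. The other members are $C_1\cup\{t\},\dots,C_k\cup\{t\}$, where $C_1\subseteq\dots\subseteq C_k$ belong to $\mathcal C'$.

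Let $G_k$ be the set of maps $X'\to\gamma^+$ which are $F$-free for $\mathcal C'$. We define $G_k\supseteq\dots\supseteq G_0$ as follows. Given $G_i$ with $i\geq1$, a \emph{fan} over $u\colon C_i\to\gamma^+$ is a sequence $\langle z_\xi\mid\xi<\gamma\rangle$ of elements of $G_i$ which extend $u$ and for which the sets $z_\xi[X'\setminus C_i]$ are pairwise disjoint. Put
\[G_{i-1}=\{y\in G_i\mid\text{there is a fan over }y\res C_i\}.\]

\begin{claim*}
$G_0$ is non-empty.
\end{claim*}

\begin{proof}
Suppose there is no fan over $u\colon C_i\to\gamma^+$. Take a maximal family of extensions $z\in G_i$ of $u$ whose sets $z[X'\setminus C_i]$ are pairwise disjoint, and let $S_i(u)$ be the union of these sets. Then $|S_i(u)|<\gamma$. If there is a fan over $u$, put $S_i(u)=\emptyset$. Define
\[F^*(S)=F(S)\cup\bigcup\{S_i(u)\mid 1\leq i\leq k,\ u\colon C_i\to S\}.\]
The union is finite, so $|F^*(S)|<\gamma$. By induction there is $y$ which is $F^*$-free for $\mathcal C'$. Certainly $y\in G_k$.

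Assume that $y\in G_i\setminus G_{i-1}$ for some $i$. Then $C_i\neq X'$, since otherwise the constant sequence would be a fan. By maximality, $y(v)\in S_i(y\res C_i)\subseteq F^*(y[C_i])$ for some $v\in X'\setminus C_i$. This is impossible as $C_i\in\mathcal C'$. Hence $y\in G_0$.
\end{proof}

Pick $z_0\in G_0$ and let $T_0=\{z_0\}$. Given $T_{i-1}\subseteq G_{i-1}$, fix a fan over $z\res C_i$ for each $z\in T_{i-1}$, and let $T_i\subseteq G_i$ consist of the members of these fans. As $|T_k|\leq\gamma$, there is $\tau<\gamma^+$ above all values of maps $z\in T_k$ and above all the sets $F(z[C])$ with $z\in T_k$ and $C\in\mathcal C'$. This will be the colour of $t$.

Now we walk through the tree. Given $z_{i-1}\in T_{i-1}$, choose $z_i$ in the fan over $z_{i-1}\res C_i$ such that $z_i[X'\setminus C_i]$ is disjoint from
\[\bigcup_{l\leq i}F(z_{i-1}[C_l]\cup\{\tau\}).\]
This is possible because the displayed set has size less than $\gamma$. Extend $z_k$ to a map $x$ on $X$ by $x(t)=\tau$.

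The requirements for members of $\mathcal C'$ hold by $z_k\in G_k$ and the choice of $\tau$. Consider $C_l\cup\{t\}$ and $v\in X'\setminus C_l$. Let $i\geq l$ be largest with $v\notin C_i$. The later steps change nothing on $C_{i+1}$, so $x(v)=z_i(v)$, and $x$ agrees with $z_{i-1}$ on $C_l$. By the choice of $z_i$ we get $x(v)\notin F(x[C_l\cup\{t\}])$.

The last assertion follows by applying the first one to a monotone $F$.
\end{proof}

\subsection{A strategy for the logicians}

The logicians use a family of small sets which fit together well. The constructions are standard; the one for $\gamma=\omega$ is that of Ditor's $2$-ladder \cite{Dit84}.

\begin{lemma}\label{lem:coherent}
Suppose that $\gamma$ is regular or $\square_\gamma$ holds. There is $\mathcal K\subseteq[\gamma^+]^{<\gamma}$ such that every finite subset of $\gamma^+$ lies in a member of $\mathcal K$, and such that $K\cap\beta$ and $K'\cap\beta$ are comparable whenever $K,K'\in\mathcal K$ and $\beta\in K\cap K'$.
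\end{lemma}

\begin{proof}
In each case we choose for every $\beta<\gamma^+$ a chain $\mathcal H_\beta$ of subsets of $\beta$. We call $K\in[\gamma^+]^{<\gamma}$ \emph{closed} if $K\cap\beta\in\mathcal H_\beta$ for all $\beta\in K$, and let $\mathcal K$ consist of the closed sets. Only the covering of finite sets needs an argument.

For $\gamma=\omega$, we choose $\mathcal H_\beta$ by recursion as a non-empty chain of closed sets with union $\beta$. If this has been done below $\beta$, then a finite subset of $\beta$ with maximum $\alpha$ lies in a closed set $H\cup\{\alpha\}$ with $H\in\mathcal H_\alpha$. As $\beta$ is countable, we can find $\mathcal H_\beta$. The same observation gives the covering.

For regular $\gamma>\omega$, fix injections $e_\beta\colon\beta\to\gamma$ and let $\mathcal H_\beta=\{e_\beta^{-1}[\delta]\mid\delta<\gamma\}$. Starting with a finite set $K_0$, choose increasing $\delta_n<\gamma$ above all $e_\beta(\alpha)$ with $\alpha<\beta$ in $K_n$, and let $K_{n+1}=K_n\cup\bigcup_{\beta\in K_n}e_\beta^{-1}[\delta_n]$. Then $\bigcup_nK_n$ is closed, as witnessed by $\sup_n\delta_n$.

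Under $\square_\gamma$, there is by \cite[Section 7.3]{Tod07} a function $\rho\colon[\gamma^+]^2\to\gamma$ such that the sets $H_{\beta,\nu}=\{\alpha<\beta\mid\rho(\alpha,\beta)\leq\nu\}$ have size at most $|\nu|+\aleph_0$, and such that for $\xi<\alpha<\beta$
\[\rho(\xi,\beta)\leq\max\{\rho(\xi,\alpha),\rho(\alpha,\beta)\},\qquad \rho(\xi,\alpha)\leq\max\{\rho(\xi,\beta),\rho(\alpha,\beta)\}.\]
Let $\mathcal H_\beta=\{H_{\beta,\nu}\mid\nu<\gamma\}$. We may assume $\gamma>\omega$. The inequalities give $H_{\beta,\nu}\cap\alpha=H_{\alpha,\nu}$ for $\alpha\in H_{\beta,\nu}$, so all the sets $H_{\beta,\nu}\cup\{\beta\}$ are closed.
\end{proof}

\begin{proposition}\label{prop:nested-nec}
Suppose that $\gamma$ is regular or $\square_\gamma$ holds. If $(\gamma^+,\gamma)\to P$ then $P$ is nested.
\end{proposition}

\begin{proof}
Let $F(S)$ be a member of $\mathcal K$ containing $S$, and let $x$ be an injective realisation of $P$ against $F$. Order $X$ by the values of $x$. Let $\mathcal C$ consist of all initial segments of the sets $x^{-1}[K]$ with $K\in\mathcal K$. If two of these have the same maximum $t$, they come from sets $K,K'$ containing $x(t)$, so they are comparable. For $(v,A)\in P$, the member $x^{-1}[F(x[A])]$ contains $A$ and omits $v$.
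\end{proof}

\section{Hat Games on Ranked Digraphs}\label{sec:ranked}

In this section $\gamma$ is singular, and $\langle\gamma_i\mid i<\cf\gamma\rangle$ is an increasing sequence of infinite cardinals with limit $\gamma$.

\subsection{What the logicians can always do}

The proof of Lemma \ref{lem:coherent} for regular $\gamma$ breaks down now, since repeatedly adding small sets may produce a set of size $\gamma$. But a logician can read off a size bound from the visible hats and close off under all operations which respect this bound. This is the idea behind Shelah's transitive colourings on $\gamma^+$.

\begin{proposition}\label{prop:ranked-nec}
If $(\gamma^+,\gamma)\to P$ then $P$ is ranked.
\end{proposition}

\begin{proof}
Fix injections $e_\beta\colon\beta\to\gamma$ for $\beta<\gamma^+$. For finite $S\subseteq\gamma^+$, let $d(S)$ be the least $i$ such that $e_\beta(\alpha)<\gamma_i$ for all $\alpha<\beta$ in $S$. Let $F(S)$ be the least superset of $S$ which contains $e_\beta^{-1}[\gamma_{d(S)}]$ whenever it contains $\beta$. Then $|F(S)|\leq\gamma_{d(S)}<\gamma$.

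Let $x$ be an injective realisation of $P$ against $F$, and order $X$ by the values of $x$. Enumerate $P$ so that $d(x[A_j])$ is non-decreasing in $j$, and put $R_j=x^{-1}[F(x[A_j])]$. This set contains $A_j$ and omits $v_j$. Suppose that $i\leq j$, that $a<b$ lie in $A_i$ and that $b\in R_j$. Then $e_{x(b)}(x(a))<\gamma_{d(x[A_i])}\leq\gamma_{d(x[A_j])}$, so $a\in R_j$.
\end{proof}

\subsection{Above a strongly compact cardinal}

Recall that if $\theta$ is strongly compact, every $\theta$-complete filter extends to a $\theta$-complete ultrafilter. We use this to show that the logicians may have nothing better than the strategy above.

If $U_a$ is an ultrafilter for each $a$ in a finite linear order $A$, we write $U_A$ for their Fubini product, with the least element of $A$ outermost. So $Z\in U_A$ means that for almost all values of the first coordinate, for almost all values of the second, and so on, the tuple lies in $Z$. This product is $\theta$-complete if all $U_a$ are. For $B\subseteq A$, the projection of $U_A$ to the coordinates in $B$ is $U_B$.

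\begin{proposition}\label{prop:ranked}
Let $\theta$ be strongly compact with $\cf\gamma<\theta<\gamma$. If $P$ is ranked then $(\gamma^+,\gamma)\to P$.
\end{proposition}

\begin{proof}
Fix $F$, together with an order on $X$, an enumeration $(v_1,A_1),\dots,(v_m,A_m)$ and sets $R_j$ which witness that $P$ is ranked. All ultrafilters below are $\theta$-complete.

Instead of a single colour, each point will get a family of candidate colours, indexed by a common set $\Lambda$. A \emph{scheme} consists of a set $\Lambda$ of size less than $\gamma$, an ultrafilter $E$ on $\Lambda$, and for each $a\in X$ an ultrafilter $U_a$ on the set of functions $\Lambda\to\gamma^+$. We require that for every $\beta<\gamma^+$, the functions all of whose values exceed $\beta$ form a set in $U_a$.

For a tuple $\bar y=(y_a)_{a\in A}$ of such functions, write $\bar y(\xi)=\{y_a(\xi)\mid a\in A\}$. We say that the scheme \emph{handles} $(v,A)$ if there are $Z\in U_A$ and $W\in U_v$ such that for all $\bar y\in Z$ and $w\in W$,
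\begin{equation}\label{eq:handle}
w(\xi)\notin F(\bar y(\xi))\qquad\text{for $E$-almost all }\xi\in\Lambda.
\end{equation}

It suffices to find a scheme which handles all pairs in $P$, with witnesses $Z_i$ and $W_i$ say. Indeed, $U_X$-almost all tuples $(y_a)_{a\in X}$ satisfy $(y_a)_{a\in A_i}\in Z_i$ and $y_{v_i}\in W_i$ for every $i$. For such a tuple and $E$-almost every $\xi$, the map $a\mapsto y_a(\xi)$ realises $P$.

To start, let $\Lambda$ be a single point and let each $U_a$ extend the filter of co-bounded subsets of $\gamma^+$. Now suppose that $(\Lambda,E,(U_a)_{a\in X})$ handles $(v_i,A_i)$ for all $i<j$. We construct a scheme which handles $(v_j,A_j)$ as well.
\medskip

\emph{Predicting the number of guesses.}
Since $\cf\gamma<\theta$, every tuple $\bar y$ indexed by $A_j$ has an index $n(\bar y)<\cf\gamma$ such that $|F(\bar y(\xi))|\leq\gamma_{n(\bar y)}$ for $E$-almost all $\xi$. For the same reason, $n(\bar y)$ has a constant value $n$ on some $Z\in U_{A_j}$. Choose a regular $\lambda<\gamma$ larger than $\theta$, $|\Lambda|$ and $\gamma_n$, and an ultrafilter $E_\lambda$ which extends the co-bounded filter on $\lambda$.
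\medskip

\emph{The new scheme.}
Put $\Lambda'=\lambda\times\Lambda$, and let $E'$ be the Fubini product of $E_\lambda$ and $E$, with $E_\lambda$ outermost. We regard a function on $\Lambda'$ as a sequence $\langle y^\zeta\mid\zeta<\lambda\rangle$ of functions on $\Lambda$.
\begin{itemize}
\item For $a\in R_j$, let $U'_a$ be the image of $U_a$ under the map which sends $y$ to the constant sequence with value $y$.
\item For $a\notin R_j$, let $U_a'$ be an ultrafilter which contains every box $\prod_{\zeta<\lambda}W_\zeta$ with all $W_\zeta\in U_a$, and also the set $\Delta$ of sequences whose members have pairwise disjoint ranges.
\end{itemize}
The second ultrafilter exists. An intersection of fewer than $\theta$ such boxes is again such a box. Every such box meets $\Delta$, because we can choose $y^\zeta\in W_\zeta$ recursively with all values above the earlier ranges. So these sets generate a proper $\theta$-complete filter. In both cases $U_a'$ inherits the requirement on large values, and we have a scheme.

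\begin{claim*}
Suppose that $A\cap R_j$ is an initial segment of $A$ and $Y\in U_A$. Then $U'_A$ contains the set $Y^*$ of all tuples $(\langle y_a^\zeta\mid\zeta<\lambda\rangle)_{a\in A}$ such that $(y_a^\zeta)_{a\in A}\in Y$ for every $\zeta<\lambda$.
\end{claim*}

\begin{proof}
Call a tuple of functions on $\Lambda$, indexed by an initial segment of $A$, \emph{promising} if almost all of its completions lie in $Y$. The empty tuple is promising. A promising tuple stays promising under almost all choices of the next coordinate, and a complete promising tuple lies in $Y$.

We go through $A$ in increasing order. We keep the $\zeta$-th tuple promising for every $\zeta$, and use constant sequences on $R_j$. If $a\in R_j$, all earlier sequences are constant, so there is only one tuple to take care of, and $U'_a$-almost every choice works. If $a\notin R_j$, the $\zeta$-th tuple asks for $y_a^\zeta$ to lie in some $W_\zeta\in U_a$. These demands form a box, which belongs to $U_a'$.
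\end{proof}

\emph{The old pairs are still handled.}
Let $i<j$, with witnesses $Z_i$ and $W_i$. The Claim applies to $A_i$ because $P$ is ranked, and it applies trivially to $\{v_i\}$. So $Z_i^*\in U'_{A_i}$ and $W_i^*\in U'_{v_i}$. For elements of these sets, \eqref{eq:handle} holds at every $\zeta$, and hence $E'$-almost everywhere.
\medskip

\emph{The new pair is handled.}
As $A_j\subseteq R_j$, the constant sequences coming from tuples in $Z$ form a set in $U'_{A_j}$. As $v_j\notin R_j$, we have $\Delta\in U'_{v_j}$. Let $\bar y\in Z$ and $\langle w^\zeta\mid\zeta<\lambda\rangle\in\Delta$. The set $B$ of all $\xi$ with $|F(\bar y(\xi))|\leq\gamma_n$ belongs to $E$, and
\[S=\bigcup_{\xi\in B}F(\bar y(\xi))\]
has size less than $\lambda$. The ranges of the $w^\zeta$ are disjoint, so fewer than $\lambda$ of them meet $S$. Hence for $E_\lambda$-almost all $\zeta$ and all $\xi\in B$ we have $w^\zeta(\xi)\notin F(\bar y(\xi))$, as required.
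\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Part (i) is contained in Proposition \ref{prop:easy}. For the rest we use Lemma \ref{lem:translate}, by which $\ell_\gamma(D)\leq1$ means $(\gamma^+,\gamma)\to P_D$.

Propositions \ref{prop:nested} and \ref{prop:nested-nec} give (iii) and the first half of (ii). For singular $\gamma$, the second half of (ii) is Proposition \ref{prop:ranked-nec}. If $\gamma$ is regular and $\ell_\gamma(D)\leq1$, then $D$ is nested, so $\ell_{\aleph_\omega}(D)\leq1$, and $D$ is ranked by the singular case. Finally, (iv) follows from (ii) and Proposition \ref{prop:ranked}.
\end{proof}

The same proof gives the theorem for arbitrary patterns, and this answers some questions about free sets. For a family $\mathcal F$ of subsets of a finite set $X$, consider the pattern of all $(v,A)$ with $A\in\mathcal F$ and $v\in X\setminus A$. Avil\'es and Pi\~na \cite{AP16} write $\mathfrak{fr}(\mathcal F)$ for the least $n$ such that this pattern has an injective realisation against every finite-valued function on $[\aleph_n]^{<\omega}$. They define a finite combinatorial index $\mathfrak{no}(\mathcal F)$, prove $\mathfrak{no}\leq\mathfrak{fr}$, and ask whether equality holds (their Problem 3.6).

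The inequality $\mathfrak{no}(\mathcal F)\leq1$ means the following. There are a linear order on $X$, and for each $t$ a further linear order $<_t$ on the predecessors of $t$, such that every $A\in\mathcal F$ has this property: for each $t\in A$, the elements of $A$ below $t$ form an initial segment of $<_t$.

\begin{corollary}
$\mathfrak{fr}(\mathcal F)\leq1$ if and only if $\mathfrak{no}(\mathcal F)\leq 1$. In particular
\[\mathfrak{fr}(12,23,34,35,56,123,235,356,2356)=1,\]
which solves Problem 2 of \cite{AP16}.
\end{corollary}

\begin{proof}
The sets with the property just described form a nested family, so Proposition \ref{prop:nested} applies. The displayed family becomes nested, in the natural order, once we add the empty set and the singletons. Its index is not $0$ because it is not a chain \cite{AP16}.
\end{proof}

Similarly, a finite poset $Q$ has Kuratowski index at most $2$ in the sense of \cite{GW11} if and only if, for every infinite $\gamma$, we have $(\gamma^+,\gamma)\to P$ for the following pattern $P$. It consists of the pairs $(z,\{w\mid w\leq x\})$ for which $z\not\leq x$ and $x,z$ have a common upper bound. (We ignore antichains, whose index is $0$.) By Propositions \ref{prop:nested} and \ref{prop:nested-nec}, this happens exactly if $P$ is nested. So the property is decidable and absolute, although the Kuratowski index itself is not absolute \cite{GW11}.

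\section{Hat Games on Higher Levels}\label{sec:higher}

\subsection{The second level}

We will use the nested family $\mathcal E_k$ on $\{1,\dots,k\}$ which consists of the empty set and the sets $\{1,\dots,i-1\}\cup\{j\}$ with $i\leq j$.

\begin{question}[The Game of the Middle Hat]\label{que:middle}
Let $M_k$ be the pattern on $\{1,\dots,k\}$ which consists of all $(c,\{a,b,d,e\})$ with $a<b<c<d<e$. For large $k$, can the logicians on $D_{M_k}$ win with $\aleph_2$ colours and finitely many guesses?
\end{question}

\begin{answer}
This is independent of $\ZFC$. More precisely, $D_{M_k}$ witnesses Theorem \ref{thm:higher}(i) if $k$ is large enough in terms of $n$.
\end{answer}

The winning strategy comes from the following result. The condition on the values of $f$ is stated at the beginning of its proof.

\begin{fact}[Komj\'ath--Shelah {\cite[Theorem 1]{KS00}}]\label{fact:ks}
For every $n$ there is a natural number $t_n$ for which the following is consistent relative to $\ZFC$. There is $f\colon[\omega_n]^4\to[\omega_n]^{<\omega}$ such that $f(S)$ lies strictly between the two middle elements of $S$, and no set $H$ of size $t_n$ satisfies $f(S)\cap H=\emptyset$ for all $S\in[H]^4$.
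\end{fact}

\begin{proof}[Proof of the answer]
Let $k\geq\max\{t_n,6\}^2$. By the Erd\H{o}s--Szekeres theorem, an injective map from $\{1,\dots,k\}$ to a linear order is monotone on some set of size $\max\{t_n,6\}$. Note that $M_k$ does not change when the order is reversed.

In the model of Fact \ref{fact:ks}, an injective realisation of $M_k$ against $f$ would therefore give a set $H$ of the forbidden kind. So the level exceeds $n$ there.

Next, $M_k$ is not nested. Given any linear order on $\{1,\dots,k\}$, there are $p_1<\dots<p_6$ in this order such that $M_k$ contains $(p_4,\{p_2,p_3,p_5,p_6\})$ and $(p_3,\{p_1,p_2,p_4,p_6\})$. Take sets which separate these two pairs and cut them off after $p_6$. The results have the same maximum and are incomparable. So the level is at least $2$.

Finally assume $\mathrm{CH}$, and let $F\colon[\omega_2]^{<\omega}\to[\omega_2]^{<\omega}$ be monotone. We use an end-homogeneous sequence, as in the Erd\H{o}s--Rado theorem. Take an elementary submodel $M$ of some large $H(\chi)$ which has size $\aleph_1$, contains $F$ and is closed under countable sequences. Let $\delta=M\cap\omega_2$. Choose an increasing sequence $\langle y_\xi\mid\xi<\omega_1\rangle$ below $\delta$ such that, with $Y_\xi=\{y_\eta\mid\eta<\xi\}$,
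\[F(S\cup\{y_\xi\})\cap Y_\xi=F(S\cup\{\delta\})\cap Y_\xi\qquad\text{for all finite }S\subseteq Y_\xi.\]
This is possible by elementarity, since the right-hand side, as a function of $S$, belongs to $M$.

Let $Y$ be the range of the sequence and $F'(S)=F(S\cup\{\delta\})\cap Y$. By Proposition \ref{prop:nested} there is $x\colon\{1,\dots,k\}\to Y$ which is $F'$-free for $\mathcal E_k$. If $a<b<c<d<e$, then $x(c)\notin F'(x[\{a,b,d\}])$. As $x(e)$ comes later in the sequence than the other four values, $x(c)\notin F(x[\{a,b,d,e\}])$. Thus $(\aleph_2,\omega)\to M_k$.
\end{proof}

\subsection{Arbitrarily high levels}

The remaining examples use logicians who guess in two steps. They first list some colours which they cannot see, and then guess from those.

An \emph{$n$-rule} on $X$ is a function $r$ which picks an element $r(Y)$ from each $Y\in[X]^{n+2}$. A set $C$ is \emph{$r$-closed} if $Y\setminus\{r(Y)\}\subseteq C$ implies $r(Y)\in C$.

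\begin{lemma}\label{lem:rule}
Suppose that $\gamma$ is regular or $V=L$, and that $(\gamma^{+n},\gamma)\to P$ with $n\geq1$. Then there is an $n$-rule $r$ such that, for every $(v,A)\in P$, some $r$-closed set contains $A$ and omits $v$.
\end{lemma}

\begin{proof}
Let $\gamma$ be regular. By Kuratowski's theorem there is $G\colon[\gamma^{+n}]^{n+1}\to[\gamma^{+n}]^{<\gamma}$ such that every set of size $n+2$ has an element which lies in the $G$-value of the others. Let $F(S)$ arise from $S$ by $|X|$ rounds of adding all values of $G$. By regularity $|F(S)|<\gamma$. Take an injective realisation $x$ against $F$, and choose $r(Y)$ with $x(r(Y))\in G(x[Y\setminus\{r(Y)\}])$. The least $r$-closed superset of $A$ is reached in at most $|X|$ steps. So $x$ maps it into $F(x[A])$, and it omits $v$.

If $V=L$, then by Notaro \cite{Not25} there is a join-semilattice of size $\gamma^{+n}$ and breadth $n+1$ whose principal ideals have size less than $\gamma$. The condition on breadth implies that among any $n+2$ elements, one lies below the join of the others. Use its elements as colours, and let $F(S)$ be the ideal generated by $S$. For an injective realisation $x$, choose $r(Y)$ such that $x(r(Y))$ lies below the join of the other values on $Y$. Then $x^{-1}[F(x[A])]$ is $r$-closed.
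\end{proof}

We make the rule uniform by structural Ramsey theory. An \emph{ordered graph} is a graph with a linear order, and an \emph{ordered poset} is a poset $(X,\prec)$ with a linear extension $<$. Copies are induced and respect the linear order.

\begin{fact}[\cite{NR83,NR84,PTW85}]\label{fact:nr}
Consider either the finite ordered triangle-free graphs or the finite ordered posets. For all $\mathbf A,\mathbf B$ in the class and every finite $k$ there is $\mathbf C$ in the class with the following property. Whenever the copies of $\mathbf A$ in $\mathbf C$ are coloured with $k$ colours, there is a copy of $\mathbf B$ in which all copies of $\mathbf A$ have the same colour.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Part (i) is the answer to Question \ref{que:middle}.

For $1\leq p,q\leq n+2$, consider a linear order on disjoint sets $A$, $U$ and $\{v\}$, where $|A|=|U|=n+1$. We arrange that $U\cup\{v\}$ is an interval which is preceded by exactly $p-1$ elements of $A$, and that $v$ is the $q$-th element of this interval. Suppose an $n$-rule picks the $p$-th element of each set $A\cup\{u\}$ with $u\in U$, and the $q$-th element of $U\cup\{v\}$. Then
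\begin{equation}\label{eq:twostep}
\text{every closed set which contains $A$ also contains $U$, and hence $v$.}
\end{equation}

(ii) Make this linear order into an ordered poset $\mathbf B_{p,q}$ in which $v$ is incomparable with everything, $U$ is an antichain, and all other pairs are comparable. Let $\mathbf B$ be the disjoint union of all $\mathbf B_{p,q}$, placed one after another in the linear order. By two applications of Fact \ref{fact:nr}, there is an ordered poset $X$ such that every $n$-rule on $X$ is uniform on some copy of $\mathbf B$. By this we mean that it picks a fixed position $p$ in all chains of size $n+2$, and a fixed position $q$ in all antichains of size $n+2$.

Let $P$ consist of all $(v,A)$ such that $A$ is a non-empty chain in $X$ and $v\not\preceq\max A$. The copy of $\mathbf B_{p,q}$ provides a pair $(v,A)\in P$ which satisfies \eqref{eq:twostep}. By Lemma \ref{lem:rule}, the level of $D_P$ exceeds $n$ if $\gamma$ is regular or $V=L$.

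On the other hand, $P$ is ranked. Use the linear extension, any enumeration, and the sets $R_j=\{u\mid u\preceq\max A_j\}$, which meet every chain in an initial segment. So in the presence of the strongly compact cardinal the level is at most $1$, by Proposition \ref{prop:ranked}. It is not $0$, since by Theorem \ref{thm:class}(i) having level $0$ does not depend on $\gamma$.

(iii) Take $p=q$ and make the linear order into a graph whose only edges join $v$ to the elements of $A$. Let $\mathbf B$ be the disjoint union of these graphs over all $q$. Fact \ref{fact:nr} gives a triangle-free graph in which every $n$-rule picks a fixed position $q$ in all independent sets of size $n+2$ inside some copy of $\mathbf B$. By \eqref{eq:twostep}, there is then a vertex $v$ which lies in every closed set containing $N(v)$. By Lemma \ref{lem:rule}, the level exceeds $n$.

For the second graph, take the shift graph. Its vertices are the pairs $(i,j)$ with $1\leq i<j\leq k$, and $(h,i)$ is adjacent to $(i,j)$. It is well known to have chromatic number at least $\log_2k$. Given a strategy, define $F$ as in the proof of Lemma \ref{lem:translate}. Let $x$ be $F$-free for $\mathcal E_k$, and give logician $(i,j)$ the colour $x(i)$. All hats seen by this logician have colours in $x[\{1,\dots,i-1\}\cup\{j\}]$, so the guess is wrong. The graph has an edge, so its level is exactly $1$.
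\end{proof}

\section{How strong are five logicians?}\label{sec:five}

The digraph $D_5$ is $D_Q$ for the following pattern $Q$ on $\{a,b,s,t\}$:
\[(b,\{a,t\}),\quad(b,\{s,t\}),\quad(a,\{b,s\}),\quad(s,\{a,b\}),\quad(t,\{a,b,s\}).\]

\begin{lemma}\label{lem:Q}
$Q$ is ranked but not nested.
\end{lemma}

\begin{proof}
To see that $Q$ is ranked, use the order $b<a<s<t$, the displayed enumeration, and
\[R_1=\{a,t\},\quad R_2=\{a,s,t\},\quad R_3=\{b,s\},\quad R_4=\{a,b\},\quad R_5=\{a,b,s\}.\]

Suppose that $C_1,\dots,C_5$ belong to a nested family for some order, and separate the five pairs. We ask which point is largest. If it is $b$, then $C_3$ and $C_4$ have the same maximum and are incomparable. If it is $a$, the same goes for $C_1$ and $C_5$, and if it is $s$, for $C_2$ and $C_5$.

So $t$ is largest, and $C_1$ and $C_2$ are comparable. The larger of them is $\{a,s,t\}$. Removing $t$ from this set, from $C_3$ and from $C_4$, we find that $\{a,s\}$, $\{b,s\}$ and $\{a,b\}$ all belong to the family. But two of these have the same maximum.
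\end{proof}

To bring the loss down to $\aleph_\omega$ we use scales; see \cite{Cum05} for background. Let $\cf\gamma=\omega<\gamma$. A \emph{scale} is a sequence $\langle f_\alpha\mid\alpha<\gamma^+\rangle$ which is increasing and cofinal in $\prod_k\gamma_k$ under eventual domination $<^*$, where the $\gamma_k$ are regular and increase to $\gamma$. Shelah proved that scales always exist. An ordinal $\delta$ of uncountable cofinality is \emph{good} if there are an unbounded $B\subseteq\delta$ and $k^*<\omega$ such that $\langle f_\alpha(k)\mid\alpha\in B\rangle$ is strictly increasing for all $k\geq k^*$. The scale is \emph{good} if all points of uncountable cofinality in some club are good.

\begin{proposition}\label{prop:scale}
Suppose that $\cf\gamma=\omega<\gamma$ and the $(D_5,\gamma^+,\gamma)$-hat game is winning. Then every scale of length $\gamma^+$ at $\gamma$ is good.
\end{proposition}

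\begin{proof}
Fix a scale in $\prod_k\gamma_k$, and a function $F$ against which $Q$ cannot be realised. Let $C$ be the club of all $\sigma\in(\gamma,\gamma^+)$ which are closed under $F$. Say that $\tau$ \emph{$n$-links} $\alpha$ and $\sigma$ if both $F(\{\alpha,\tau\})$ and $F(\{\sigma,\tau\})$ have size at most $\gamma_n$. Put
\[S(n,\sigma)=\{\alpha<\sigma\mid\text{unboundedly many $\tau<\gamma^+$ $n$-link $\alpha$ and $\sigma$}\}.\]

\begin{claim*}
$|S(n,\sigma)|<\gamma$ for all $n<\omega$ and $\sigma\in C$.
\end{claim*}

\begin{proof}
Suppose not. Choose $B\subseteq\gamma$ of size $\gamma_n^+$ such that the sizes of the sets $F(\{\beta,\sigma\})$, $\beta\in B$, are bounded below $\gamma$. The union of these sets has size less than $\gamma$, so some $\alpha\in S(n,\sigma)$ lies outside it. Next choose $\tau$ which $n$-links $\alpha$ and $\sigma$ and lies outside $\bigcup_{\beta\in B}F(\{\alpha,\beta,\sigma\})$. Finally choose $\beta\in B$ outside $F(\{\alpha,\tau\})\cup F(\{\sigma,\tau\})$. Since $\sigma\in C$, we also have $\sigma\notin F(\{\alpha,\beta\})$. So $(a,b,s,t)\mapsto(\alpha,\beta,\sigma,\tau)$ realises $Q$, a contradiction.
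\end{proof}

For $\sigma\in C$, define $g_{n,\sigma}(k)=\sup\{f_\alpha(k)\mid\alpha\in S(n,\sigma)\}$ if $\gamma_k>|S(n,\sigma)|$, and $g_{n,\sigma}(k)=0$ otherwise. Then $g_{n,\sigma}\in\prod_k\gamma_k$. There are club many limit points $\delta$ of $C$ such that each $g_{n,\sigma}$ with $\sigma\in C\cap\delta$ is eventually dominated by some $f_\alpha$ with $\alpha<\delta$. We show that such a $\delta$ is good if its cofinality is uncountable.

Take $\tau$ so large that, for all $n$ and all $\alpha<\sigma<\delta$, if $\tau$ $n$-links $\alpha$ and $\sigma$ then $\alpha\in S(n,\sigma)$. There are $n$ and an unbounded $W\subseteq C\cap\delta$ with $|F(\{\sigma,\tau\})|\leq\gamma_n$ for all $\sigma\in W$. Thus $W\cap\sigma\subseteq S(n,\sigma)$ for $\sigma\in W$.

For each $\sigma\in W$ choose $\hat\sigma\in W$ above $\sigma$ with $g_{n,\sigma}<^*f_{\hat\sigma}$. Choose $k_\sigma$ such that $\gamma_k>|S(n,\sigma)|$ and $g_{n,\sigma}(k)<f_{\hat\sigma}(k)$ for all $k\geq k_\sigma$. Pass to an unbounded $W'\subseteq W$ on which $k_\sigma$ has a constant value $k^*$, and such that $\hat\sigma<\pi$ whenever $\sigma<\pi$ lie in $W'$. For such $\sigma<\pi$ and $k\geq k^*$,
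\[f_{\hat\sigma}(k)\leq g_{n,\pi}(k)<f_{\hat\pi}(k).\]
So $\{\hat\sigma\mid\sigma\in W'\}$ witnesses that $\delta$ is good.
\end{proof}

Two known results complete the picture.

\begin{fact}[Magidor, see \cite{CM11}]\label{fact:mm}
Under Martin's Maximum there is no good scale of length $\aleph_{\omega+1}$ at $\aleph_\omega$.
\end{fact}

\begin{fact}[Jensen--Steel \cite{JS13}, Schimmerling--Zeman \cite{SZ01}]\label{fact:core}
If there is no inner model with a Woodin cardinal, then $\square_\gamma$ holds for every singular cardinal $\gamma$.
\end{fact}

Indeed, in that case the core model exists, computes successors of singular cardinals correctly, and satisfies $\square_\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Lemma \ref{lem:translate}, the game is losing exactly if $(\gamma^+,\gamma)\to Q$. As $Q$ is not nested, Proposition \ref{prop:nested-nec} shows that the game is winning if $\gamma$ is regular or $\square_\gamma$ holds. Together with Fact \ref{fact:core}, this gives (i). As $Q$ is ranked, Proposition \ref{prop:ranked} gives (ii). Part (iii) follows from Proposition \ref{prop:scale} and Fact \ref{fact:mm}.
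\end{proof}

\end{document}
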